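\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Lipb}{\operatorname{Lip}_b}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Optimal dimension-independent constants]{Optimal dimension-independent constants in gradient bounds and reverse logarithmic Sobolev inequalities}
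\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the behavior of $L^p$ gradient bounds for Markov kernels under tensorization for all $1\le p\le\infty$. The constant of a product is at most the $\ell^r$ norm of the constants of its factors, where $1/r=(1/2-1/p)_+$, and this bound is attained. For every kernel and every $p\ge 2$, the $L^p$ constants of the tensor powers increase to the $L^2$ constant of the kernel. We also prove the reverse logarithmic Sobolev inequality on the Heisenberg group with the optimal constant $2/t$, which replaces $5/t$ as the dimension-independent constant for step $2$ Carnot groups with commuting structure matrices. As a byproduct of our study of gradient bounds, we disprove a conjecture of Bakry, Baudoin, Bonnefont and Chafa\"i on the best constants in the Driver--Melcher and H.-Q.~Li inequalities.
\end{abstract}

\maketitle
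\tableofcontents

\section{Introduction}

This paper is concerned with the best constants in functional inequalities for Markov kernels on product spaces. We consider the gradient bound $|\nabla Pf|\le C(P|\nabla f|^p)^{1/p}$ and the reverse logarithmic Sobolev inequality. The first is dual to a Wasserstein estimate \cite{Kuwada2010,Kuwada2013}, and the second is equivalent to a Harnack inequality of Wang type \cite{BE}. For elliptic diffusions both follow with sharp constants from a lower bound on the Ricci curvature. In that setting the exponent $p$ plays no role, and products cause no difficulty.

Much less is known about the constants for hypoelliptic diffusions. On the Heisenberg group $\HH$ the gradient bound is due to Driver and Melcher \cite{DM} for $p>1$ and to H.-Q.~Li \cite{Li} for $p=1$. Baudoin and Yang \cite{BY} have recently proved it on every Carnot group, with a constant depending on the homogeneous dimension. The optimal reverse Poincar\'e inequality on $\HH$ was found in \cite{BBBC}. The reverse logarithmic Sobolev inequality on $\HH$ is known with the constant $5/t$, obtained by curvature-dimension methods \cite{BB}. See also \cite{ABBF} for a coupling approach to related estimates.

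Our starting point is the work of Baudoin, Gordina and Sarkar \cite{BGS}. Their main theorem \cite[Theorem~2.1]{BGS} says that the gradient bound for $1\le p\le2$, the reverse Poincar\'e inequality and the reverse logarithmic Sobolev inequality pass to products, with the maximum of the constants of the factors. For $p=1$ on step $2$ Carnot groups see also \cite{Zhang}. In Theorem~\ref{thm:main} we settle the whole range $1\le p\le\infty$. We find the best possible bound for the constant of a product, and we compute the best dimension-independent constant of an arbitrary kernel. In particular, a dimension-independent gradient bound with some exponent $p>2$, even $p=\infty$, improves itself to the $L^2$ gradient bound with the same constant. The use of the law of large numbers here is in the spirit of Gozlan's characterization of dimension-free concentration \cite{Gozlan}.

For the reverse inequalities the maximum rule is evidently sharp, so what remains is the constant of a single factor. In Theorem~\ref{thm:RLS} we show that the optimal reverse logarithmic Sobolev constant of $\HH$ is $2/t$. This gives the optimal dimension-independent constant for the Carnot groups treated in \cite[Section~4.3]{BGS}. The proof shows that the logarithmic gradient of the heat kernel has no larger moments than a Gaussian vector with the same covariance. In Theorem~\ref{thm:GBH} we show that for $2<p<\infty$ the maximum rule for gradient bounds already fails for the heat semigroup on $\HH\times\HH$. We also show that the best constants on $\HH$ for $p=1$ and $p=2$ exceed the value $\sqrt2$ conjectured in \cite[Remark~3.2]{BBBC}. We do not determine these two constants, and we do not treat the curved groups $\operatorname{SU}(2)$ and $\operatorname{SL}(2)$ considered in \cite{BGS}.

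Section~\ref{sec:tensor} contains the tensorization theorem. Section~\ref{sec:H} is devoted to the Heisenberg group and its powers, and Section~\ref{sec:ex} to examples obtained from them by projection.

\section{Tensorization of gradient bounds on metric spaces}\label{sec:tensor}

Let $(M,d)$ be a complete separable geodesic space. This includes the locally compact length spaces of \cite{BGS}. We write $\Lipb(M)$ for the bounded Lipschitz functions on $M$, and
\[
|\nabla f|(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)}.
\]
For a Markov kernel $P$ on $M$ we consider the following inequalities.
\begin{enumerate}[leftmargin=*]
\item \emph{Gradient bound:} for all $f\in\Lipb(M)$,
\begin{equation}\label{eq:GB}\tag{$\operatorname{GB}_p$}
|\nabla Pf|\le C\,(P|\nabla f|^p)^{1/p}.
\end{equation}
Here $1\le p\le\infty$, and for $p=\infty$ the right-hand side means $C\sup_M|\nabla f|$.
\item \emph{Reverse logarithmic Sobolev inequality:} for all positive $f\in\Lipb(M)$,
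\begin{equation}\label{eq:RLS}\tag{$\operatorname{RLSI}$}
Pf\,|\nabla\log Pf|^2\le C\big(P(f\log f)-Pf\log Pf\big).
\end{equation}
\end{enumerate}
We denote by $C_p(P)\in[0,\infty]$ the least constant in \eqref{eq:GB}. It is nonincreasing in $p$. Products $M_1\times\dots\times M_n$ always carry the metric $d^2=\sum_i d_i^2$, and $P_1\otimes\dots\otimes P_n$ is the kernel which moves the coordinates independently. The main result of this section is the following.

\begin{theorem}\label{thm:main}
Let $1\le p\le\infty$, and define $r\in[2,\infty]$ by $\frac1r=\big(\frac12-\frac1p\big)_+$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For all Markov kernels $P_i$ on $M_i$, $1\le i\le n$,
\begin{equation}\label{eq:main}
\max_i C_p(P_i)\le C_p(P_1\otimes\dots\otimes P_n)\le\big\|(C_p(P_i))_{i=1}^n\big\|_{\ell^r}.
\end{equation}
\item For all $c_1,\dots,c_n\ge0$ there are Markov kernels $P_i$ on $\R$ with $C_p(P_i)=c_i$ for which the upper bound in \eqref{eq:main} is an equality.
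\item For every Markov kernel $P$ the sequence $C_p(P^{\otimes n})$ is nondecreasing, and
\[
\lim_{n\to\infty}C_p(P^{\otimes n})=C_{\min(p,2)}(P)\qquad\text{in }[0,\infty].
\]
\end{enumerate}
\end{theorem}

For $p\le2$ we have $r=\infty$, and the upper bound in \eqref{eq:main} is the one in \cite[Theorem~2.1]{BGS}. For $p>2$, part (ii) gives a kernel with $C_p(P^{\otimes n})=n^{1/2-1/p}$ for every $n$. Parts (i) and (iii) together characterize dimension independence.

\begin{corollary}\label{cor:family}
Let $\mathcal K$ be a family of Markov kernels and $1\le p\le\infty$. All finite tensor products of members of $\mathcal K$, repetitions allowed, satisfy \eqref{eq:GB} with the constant $C$ if and only if every member of $\mathcal K$ satisfies $(\operatorname{GB}_{\min(p,2)})$ with the constant $C$.
\end{corollary}

\subsection{Wasserstein distances between product measures}

For $1\le q\le\infty$ let $W_q(\mu,\nu)\in[0,\infty]$ be the infimum of $\|d(U,U')\|_{L^q}$ over all couplings $(U,U')$ of $\mu$ and $\nu$. Kuwada's duality theorem (\cite[Theorem~2.2]{Kuwada2010}, and \cite{Kuwada2013} in the present generality) states that
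\begin{equation}\label{eq:Kuwada}
C_p(P)=\sup_{x\ne y}\frac{W_q(\delta_xP,\delta_yP)}{d(x,y)},\qquad \frac1p+\frac1q=1.
\end{equation}
The next lemma is the reason for the special role of $p=2$.

\begin{lemma}\label{lem:LLN}
For all Borel probability measures $\mu,\nu$ on $M$,
\[
\liminf_{n\to\infty}n^{-1/2}\,W_1(\mu^{\otimes n},\nu^{\otimes n})\ge W_2(\mu,\nu).
\]
\end{lemma}

\begin{proof}
Let $\phi,\psi$ be bounded continuous functions with $\phi(x)+\psi(y)\le d(x,y)^2$, and put $a=\int\phi\,d\mu+\int\psi\,d\nu$. For any coupling $(U,U')$ of $\mu^{\otimes n}$ and $\nu^{\otimes n}$,
\[
\frac{d(U,U')^2}{n}\ge a_n:=\frac1n\sum_{i=1}^n\phi(U_i)+\frac1n\sum_{i=1}^n\psi(U_i').
\]
Each of the two sums has independent terms, whatever the coupling. Hence $\E|a_n-a|\le Kn^{-1/2}$ with $K=\|\phi\|_\infty+\|\psi\|_\infty$. Since $\sqrt{(a_n)_+}\ge\sqrt{a_+}-|a_n-a|^{1/2}$, we get
\[
n^{-1/2}\,W_1(\mu^{\otimes n},\nu^{\otimes n})\ge\sqrt{a_+}-K^{1/2}n^{-1/4}.
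\]
By Kantorovich duality \cite[Theorem~5.10]{Villani}, the supremum of $a$ over all $\phi,\psi$ is $W_2(\mu,\nu)^2$, finite or not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q$ be the conjugate exponent of $p$.

(i) The lower bound follows by testing with functions of one coordinate. For the upper bound put $c_i=C_p(P_i)$, which we may assume finite, and $P=\bigotimes_iP_i$. Given $x$ and $y$, take independent optimal couplings of $\delta_{x_i}P_i$ and $\delta_{y_i}P_i$, and let $\xi_i$ be the distance between the two points of the $i$-th coupling. By \eqref{eq:Kuwada}, $\|\xi_i\|_q\le c_id_i(x_i,y_i)$, and $W_q(\delta_xP,\delta_yP)\le\|(\sum_i\xi_i^2)^{1/2}\|_q$. If $q\ge2$, then as in \cite{BGS} Minkowski's inequality in $L^{q/2}$ bounds this by $\max_ic_i\cdot d(x,y)$. If $q<2$, then $(\sum_i\xi_i^2)^{q/2}\le\sum_i\xi_i^q$, and H\"older's inequality with $\frac1q=\frac1r+\frac12$ gives
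\[
W_q(\delta_xP,\delta_yP)\le\Big(\sum_ic_i^q\,d_i(x_i,y_i)^q\Big)^{1/q}\le\|c\|_{\ell^r}\,d(x,y).
\]
We conclude by \eqref{eq:Kuwada}.

(ii) For $p\le2$ take $P_i(x,\cdot)=\delta_{c_ix}$. Let $p>2$. The functions $e_k=k^{1/q}\mathbf 1_{(0,1/k)}$ are unit vectors of $L^q(0,1)$. For $x\in\R$ define
\[
\gamma_x=\sum_{k\ge1}\big|(-\infty,x]\cap[k!,(k+1)!]\big|\;e_k ,
\]
where $|\cdot|$ is Lebesgue measure. Then $\gamma_0=0$ and $\|\gamma_x-\gamma_y\|_q\le|x-y|$. Let $P_i(x,\cdot)$ be the law of $c_i\gamma_x(u)$ for $u$ uniform on $(0,1)$. Then $C_p(P_i)\le c_i$ by \eqref{eq:Kuwada}.

Fix $a\in(0,1]^n$ and put $x_i=a_i(k+1)!$. For large $k$ we have $x_i\ge k!$, so $\gamma_{x_i}\ge(x_i-k!)e_k\ge0$. Let $u_1,\dots,u_n$ be independent and uniform. The $n$ events $\{u_i<1/k,\ u_j\ge1/k\text{ for }j\ne i\}$ are disjoint, and each has probability $k^{-1}(1-1/k)^{n-1}$. Since $P=\bigotimes_iP_i$ satisfies $\delta_0P=\delta_0$,
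\[
W_q(\delta_xP,\delta_0P)^q=\E\Big(\sum_ic_i^2\gamma_{x_i}(u_i)^2\Big)^{q/2}\ge\Big(1-\frac1k\Big)^{n-1}\sum_ic_i^q(x_i-k!)^q .
\]
Dividing by $|x|^q$ and letting $k\to\infty$, we obtain $C_p(P)\ge\|(c_ia_i)_i\|_{\ell^q}/\|a\|_{\ell^2}$. The supremum of the right-hand side over $a$ is $\|c\|_{\ell^r}$. The case $n=1$ shows that $C_p(P_i)=c_i$.

(iii) Monotonicity, and the claim for $p\le2$, follow from (i). For $p>2$, part (i) also gives
\[
C_\infty(P^{\otimes n})\le C_p(P^{\otimes n})\le C_2(P^{\otimes n})=C_2(P).
\]
For $x\ne y$, the points $(x,\dots,x)$ and $(y,\dots,y)$ are at distance $\sqrt n\,d(x,y)$. By \eqref{eq:Kuwada} and Lemma~\ref{lem:LLN},
\[
\lim_{n\to\infty}C_\infty(P^{\otimes n})\ge\liminf_{n\to\infty}\frac{W_1\big((\delta_xP)^{\otimes n},(\delta_yP)^{\otimes n}\big)}{\sqrt n\,d(x,y)}\ge\frac{W_2(\delta_xP,\delta_yP)}{d(x,y)}.
\]
The supremum of the last expression over $x\ne y$ is $C_2(P)$.
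\end{proof}

\section{Applications to products of Heisenberg groups}\label{sec:H}

Let $\HH=\R^3$ be the Heisenberg group, with the left-invariant and right-invariant vector fields
\[
X=\partial_x-\tfrac y2\partial_z,\quad Y=\partial_y+\tfrac x2\partial_z,\qquad
\hat X=\partial_x+\tfrac y2\partial_z,\quad \hat Y=\partial_y-\tfrac x2\partial_z .
\]
We write $Z=[X,Y]=\partial_z$, $\nabla=(X,Y)$, $\Delta=X^2+Y^2$ and $P_t=e^{t\Delta}$, and $d$ is the Carnot--Carath\'eodory distance. For smooth $f$, the norm of $\nabla f$ is the quantity $|\nabla f|$ of Section~\ref{sec:tensor}. By $\HH^n$ we mean the \emph{direct product} of $n$ copies of $\HH$, whose heat semigroup is $P_t^{\otimes n}$. By dilation, $C_p(\HH^n):=C_p(P_t^{\otimes n})$ does not depend on $t>0$. It is finite by \cite{DM,Li} and Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:RLS}
For every $n\ge1$ and $t>0$, the best constant in \eqref{eq:RLS} for the heat semigroup $P_t^{\otimes n}$ of $\HH^n$ is $2/t$.
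\end{theorem}

\begin{theorem}\label{thm:GBH}
The constants in the gradient bounds have the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $C_1(\HH)^2\ge C_2(\HH)^2\ge\frac{1323}{647}>2$.
\item $C_p(\HH\times\HH)>C_p(\HH)$ for all $2<p<\infty$.
\item $\lim_{n}C_p(\HH^n)=C_2(\HH)>C_p(\HH)$ for all $2<p\le\infty$.
\end{enumerate}
\end{theorem}

The conjecture in \cite[Remark~3.2]{BBBC} reads $C_1(\HH)^2=C_2(\HH)^2=2$ in our notation, so it is disproved by (i).

\subsection{The heat kernel and its logarithmic derivatives}

Let $\mu=\delta_0P_1$, and let $\E$ denote expectation under $\mu$. The density $\rho$ of $\mu$ is a positive Schwartz function. With $s=(x^2+y^2)/4$ it is given by the formula of L\'evy and Gaveau \cite{Gaveau} (see also \cite[Section~2]{BBBC}), which we write as
\begin{equation}\label{eq:Gaveau}
\rho=\frac{e^{-s}}{4\pi}\,h(s,z),\qquad \int_\R e^{i\lambda z}h(s,z)\,dz=\frac{\lambda}{\sinh\lambda}\,e^{-s(\lambda\coth\lambda-1)}.
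\end{equation}
Thus $s$ is a standard exponential variable under $\mu$, and $h(s,\cdot)$ is the conditional density of $z$ given $(x,y)$. Expanding in $\lambda$, we find its variance and fourth cumulant:
\begin{equation}\label{eq:cumulants}
\sigma^2=\frac{1+2s}{3},\qquad \kappa_4=\frac{2(1+4s)}{15}\le\frac65\,\sigma^4 .
\end{equation}

Subscripts $s$ and $z$ denote partial derivatives. For functions of $(s,z)$,
\[
\langle\nabla u,\nabla v\rangle=s(u_sv_s+u_zv_z),\qquad \Delta u=s(u_{ss}+u_{zz})+u_s .
\]
Put $V=-\log\rho$ and
\[
S=(\hat XV,\hat YV)=\tfrac12(xV_s+yV_z,\ yV_s-xV_z),\qquad G=|S|^2=|\nabla V|^2 .
\]
Differentiating $P_1f(g)=\int f(g')\rho(g^{-1}g')\,dg'$ at the identity gives, for bounded $f$,
\begin{equation}\label{eq:score}
\nabla P_1f(0)=\E[fS].
\end{equation}
Let $D=\frac12(x\partial_x+y\partial_y)+z\partial_z$, which acts as $s\partial_s+z\partial_z$ on functions of $(s,z)$. The heat equation and scaling give $(\Delta+D+2)\rho=0$. We use this equation in the two equivalent forms
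\begin{gather}
\Delta V=G-DV+2,\label{eq:PDEV}\\
s(h_{ss}+h_{zz})+(1-s)h_s+zh_z+h=0.\label{eq:PDEh}
\end{gather}

We next describe $h$ probabilistically. Write $\omega=\pi z/2$ and $\theta=\tanh\omega$. Then $h(0,z)=\frac\pi4(1-\theta^2)$ is a logistic density, and
\begin{equation}\label{eq:logistic}
\frac{h_z}{h}(0,z)=-\pi\theta,\qquad \frac{h_{zz}}{h}(0,z)=\frac{\pi^2}{2}(3\theta^2-1).
\end{equation}
In the expansion $\lambda\coth\lambda-1=\sum_{j\ge1}2\lambda^2/(\lambda^2+\pi^2j^2)$, each term, as a function of $\lambda^2/2$, is the Laplace exponent of a compound Poisson process with exponential jumps. So on an enlarged probability space we can write
\begin{equation}\label{eq:decomp}
z=\zeta+\sqrt\tau\,\beta,\qquad \tau\ge0,\qquad \E\big[e^{-\lambda^2\tau/2}\,\big|\,s\big]=e^{-s(\lambda\coth\lambda-1)}.
\end{equation}
Here $\zeta$ has density $h(0,\cdot)$, $\beta$ is standard normal, and $\zeta$, $\beta$, $(s,\tau)$ are independent.

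Let $T$ be a polynomial in $\partial_s$ and $\partial_z$ with constant coefficients. By \eqref{eq:Gaveau}, $T$ acts on $h$ as a Fourier multiplier in $z$ which does not depend on $s$. Hence $Th(s,\cdot)$ is the convolution of $Th(0,\cdot)$ with the conditional law of $\sqrt\tau\beta$ given $s$. By Bayes' formula,
\begin{equation}\label{eq:cond}
\frac{Th}{h}(s,z)=\E\Big[\frac{Th}{h}(0,\zeta)\,\Big|\,s,z\Big].
\end{equation}

Let $\cA$ be the algebra of smooth functions on $\R^3$ which, together with all their derivatives, belong to $L^m(\mu)$ for all $m<\infty$.

\begin{lemma}\label{lem:basic}
The function $V$ and all its derivatives in $s$ and $z$ belong to $\cA$. Moreover, $V_s\le2$ and $\E[V_s\,|\,s]=1$.
\end{lemma}

\begin{proof}
Evaluating \eqref{eq:PDEh} and its $s$-derivatives at $s=0$ gives
\begin{equation}\label{eq:boundary}
h_s=-h-zh_z,\qquad 2h_{ss}=-h_{zz}-zh_{sz}\qquad\text{at }s=0,
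\end{equation}
and in general $(a+1)\partial_s^{a+1}h=(a-1-z\partial_z)\partial_s^ah-a\,\partial_s^{a-1}h_{zz}$ at $s=0$ for $a\ge1$. By induction, $(Th/h)(0,z)$ is a polynomial in $z$ and $\theta$ for every $T$. By \eqref{eq:cond} and Jensen's inequality, $Th/h$ has moments of all orders. The derivatives of $V$ in $s$ and $z$ are polynomials in such ratios. The function $V$ itself has moments of all orders because $\rho$ is a Schwartz function. This proves the first claim.

Now $V_s=1-h_s/h$. At $s=0$ this equals $2-2\omega\theta\le2$, so $V_s\le2$ everywhere by \eqref{eq:cond}. Finally, $\int h_s\,dz=0$.
\end{proof}

If $u\in\cA$, then $u\rho\in W^{1,1}(\R^3)$. This justifies the integrations by parts below.

\subsection{Moments of the logarithmic gradient}

Put
\[
m_k=\E[G^k],\qquad b_k=\E[G^{k-1}V_s].
\]
A standard Gaussian vector in $\R^2$ has $2k$-th moment $2^kk!$. Theorem~\ref{thm:RLS} will follow from the next comparison.

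\begin{proposition}\label{prop:moments}
We have $m_1=2$, and $m_k\le2^kk!$ for all $k\ge2$.
\end{proposition}

The value $m_1=2$ was computed in \cite[Section~3]{BBBC}. For higher moments we compare two integral identities, much as one bounds a Laplacian by a Hessian in the Bochner technique.

\begin{lemma}\label{lem:rec}
We have $m_1=2$, and $m_k\le\sqrt{k\,m_{k-1}m_k}+b_k$ for all $k\ge2$.
\end{lemma}

\begin{proof}
Consider the symmetric matrix
\[
N=\begin{pmatrix}sV_{ss}+\frac12V_s& sV_{sz}+\frac12V_z\\[2pt] sV_{sz}+\frac12V_z& sV_{zz}-\frac12V_s\end{pmatrix},
\]
with Hilbert--Schmidt norm $|N|$. Direct differentiation gives
\[
\Delta V=\tr N+V_s,\qquad \begin{pmatrix}G_s\\ G_z\end{pmatrix}=2N\begin{pmatrix}V_s\\ V_z\end{pmatrix}.
\]
At a point with $x=2\sqrt s$ and $y=0$, the rows of $N$ are $\nabla S_1$ and $-\nabla S_2$. By rotation invariance, $|\nabla S_1|^2+|\nabla S_2|^2=|N|^2$ everywhere. Let $\bn$ be a unit vector in the direction of $(V_s,V_z)$, arbitrary where the latter vanishes. Then
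\[
\langle\nabla G,\nabla V\rangle=2G\langle N\bn,\bn\rangle,\qquad |\nabla G|^2=4G|N\bn|^2 .
\]
For $u\in\cA$, integration by parts gives $\E[uG]=\E[u\Delta V+\langle\nabla u,\nabla V\rangle]$. Taking $u=G^{k-1}$, we get
\begin{equation}\label{eq:id1}
m_k-b_k=\E\Big[G^{k-1}\big(\tr N+2(k-1)\langle N\bn,\bn\rangle\big)\Big].
\end{equation}

Next let $\cL u=\Delta u-2\langle\nabla V,\nabla u\rangle+Du$. For $u\in\cA$,
\[
\E[\cL u]=\int u\,(\Delta\rho-2\Delta\rho-D\rho-2\rho)=0 .
\]
By \eqref{eq:PDEV}, $\cL V=2-G$, so $m_1=2$. The fields $\hat X,\hat Y$ commute with $X$ and $Y$, and they satisfy $[\hat X,D]=\frac12\hat X$ and $[\hat Y,D]=\frac12\hat Y$. Applying them to \eqref{eq:PDEV} gives $\cL S_j=-\frac12S_j$ for $j=1,2$. Hence $\cL G=2|N|^2-G$, and the identity $\E[\cL G^k]=0$ becomes
\begin{equation}\label{eq:id2}
\tfrac12m_k=\E\Big[G^{k-1}\big(|N|^2+2(k-1)|N\bn|^2\big)\Big].
\end{equation}
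By the Cauchy--Schwarz inequality,
\[
\big(\tr N+2(k-1)\langle N\bn,\bn\rangle\big)^2\le2k\big(|N|^2+2(k-1)|N\bn|^2\big).
\]
A second application, in \eqref{eq:id1}, together with \eqref{eq:id2} gives $m_k-b_k\le\sqrt{2k\,m_{k-1}\cdot m_k/2}$.
\end{proof}

The bound $V_s\le2$ will control $b_k$ for $k\ge4$. The low moments need the following finer estimate.

\begin{lemma}\label{lem:b2}
We have $b_2\le\frac73$.
\end{lemma}

\begin{proof}
\emph{Step 1: an identity for $b_2$.} Let $u=s(V_s^2-V_z^2)$ and $v=2sV_sV_z$. Since $u$ vanishes at $s=0$, we have $\E[uV_s+vV_z]=\E[u_s+v_z]$. Now $uV_s+vV_z=GV_s$, and
\[
u_s+v_z=V_s^2-V_z^2+2V_s(\Delta V-V_s).
\]
Substituting \eqref{eq:PDEV} and solving for $b_2$, we find
\[
b_2=\E\big[V_s^2+V_z^2+2V_s(DV-2)\big].
\]
Put $\varepsilon=V_s-1=-h_s/h$ and $J=zV_z-1=-(zh)_z/h$. Both have conditional mean zero given $s$, and $DV-2=s-1+s\varepsilon+J$. Therefore
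\begin{equation}\label{eq:b2}
b_2=1+\E[V_z^2]+\E\big[(1+2s)\varepsilon^2+2\varepsilon J\big]=1+\E[V_z^2]+\E\Big[\frac{R^2-J^2}{1+2s}\Big],
\end{equation}
where $R=(1+2s)\varepsilon+J$.

\emph{Step 2: $\E[V_z^2]\le\frac53$.} The quantity $\E[V_z^2\,|\,s]$ is the Fisher information $\mathcal I$ of the density $h(s,\cdot)$. By \eqref{eq:logistic}, $\mathcal I(\zeta)=\pi^2/3$. Fisher information is convex under mixtures. For independent variables it satisfies Stam's inequality $1/\mathcal I(\xi+\xi')\ge1/\mathcal I(\xi)+1/\mathcal I(\xi')$, see \cite{Stam}. By \eqref{eq:decomp} we have $\E e^{-\lambda^2\tau/2}=\lambda^{-1}\tanh\lambda$. So, with $a=3/(2\pi^2)$,
\[
\E[V_z^2]\le\E\frac1{2a+\tau}=\int_0^\infty\lambda e^{-a\lambda^2}\,\E e^{-\lambda^2\tau/2}\,d\lambda=\int_0^\infty e^{-a\lambda^2}\tanh\lambda\,d\lambda .
\]
We have $\int_0^\infty(1-\tanh\lambda)\,d\lambda=\log2$, and $(1-e^{-a\lambda^2})(1-\tanh\lambda)\le2a\lambda^2e^{-2\lambda}$. Hence
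\[
\E[V_z^2]\le\sqrt{\frac{\pi^3}{6}}-\log2+\frac{3}{4\pi^2}=1.656\ldots<\frac53 .
\]

\emph{Step 3: $\E[J^2\,|\,s]\ge\frac54$.} Integration by parts gives $\E[J(z^2-\sigma^2)\,|\,s]=2\sigma^2$. By \eqref{eq:cumulants}, the conditional variance of $z^2$ is $2\sigma^4+\kappa_4\le\frac{16}5\sigma^4$. The claim follows from the Cauchy--Schwarz inequality.

\emph{Step 4: $\E[R^2\,|\,s]\le\frac12s^2$.} By \eqref{eq:PDEh}, $R=s(h_{ss}+h_{zz}-3h_s)/h$. At $s=0$, \eqref{eq:boundary} gives
\[
h_{ss}+h_{zz}-3h_s=\tfrac12(z^2+1)h_{zz}+4zh_z+3h .
\]
By \eqref{eq:logistic} this equals $(A+B)h$, where
\[
A=(\omega^2+c)(3\theta^2-1),\qquad B=3-8\omega\theta,\qquad c=\pi^2/4 .
\]
By \eqref{eq:cond} and Jensen's inequality, $\E[R^2\,|\,s]\le s^2\,\E_0(A+B)^2$, where $\E_0$ refers to the density $h(0,\cdot)$. Under $\E_0$ the variable $\theta$ is uniform on $(-1,1)$. Let $I_{j,l}=\E_0[\omega^j\theta^l]$. Integrating the derivative of $(1-\theta^2)\omega^j\theta^l$ with respect to $\theta$ gives
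\[
(l+2)I_{j,l+1}=jI_{j-1,l}+lI_{j,l-1}.
\]
Starting from $I_{0,0}=1$ and the logistic moments $I_{2,0}=\frac c3$ and $I_{4,0}=\frac{7c^2}{15}$, we obtain
\begin{gather*}
I_{0,2}=\tfrac13,\quad I_{0,4}=\tfrac15,\quad I_{1,1}=\tfrac12,\quad I_{1,3}=\tfrac13,\quad I_{2,2}=\tfrac13+\tfrac c9,\quad I_{2,4}=\tfrac13+\tfrac c{15},\\
I_{3,1}=\tfrac c2,\quad I_{3,3}=\tfrac14+\tfrac c3,\quad I_{4,2}=\tfrac{2c}3+\tfrac{7c^2}{45},\quad I_{4,4}=\tfrac15+\tfrac{2c}3+\tfrac{7c^2}{75}.
\end{gather*}
It follows that
\[
\E_0A^2=\tfrac95+4c+\tfrac{128}{75}c^2,\qquad \E_0[AB]=-3-8c,\qquad \E_0B^2=\tfrac{19}3+\tfrac{64}9c .
\]
Thus $\E_0(A+B)^2=\frac{32}{15}-\frac{44}9c+\frac{128}{75}c^2=0.460\ldots<\frac12$.

\emph{Step 5: conclusion.} Let $\alpha=\E[(1+2s)^{-1}]$. Then $\E[s^2/(1+2s)]=(1+\alpha)/4$. By the Cauchy--Schwarz inequality,
\[
\alpha\ge\frac{(\E[4-s])^2}{\E[(1+2s)(4-s)^2]}=\frac9{22}.
\]
Steps 3 and 4 now give
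\[
\E\Big[\frac{R^2-J^2}{1+2s}\Big]\le\frac{1+\alpha}8-\frac{5\alpha}4=\frac{1-9\alpha}8\le-\frac{59}{176}<-\frac13 .
\]
Together with \eqref{eq:b2} and Step 2, this yields $b_2\le1+\frac53-\frac13=\frac73$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
We argue by induction, starting from $m_1=2$. Let $k\ge2$ and assume that $m_{k-1}\le2^{k-1}(k-1)!$. We claim that
\begin{equation}\label{eq:bk}
b_k\le\tfrac7{24}\,2^kk! .
\end{equation}
For $k=2$ this is Lemma~\ref{lem:b2}. For $k\ge4$, Lemma~\ref{lem:basic} gives $b_k\le2m_{k-1}\le2^kk!/k$, which suffices. For $k=3$, note that $2-V_s$ is nonnegative and has mean $1$. Hence
\[
2m_2-b_3=\E[G^2(2-V_s)]\ge\big(\E[G(2-V_s)]\big)^2=(4-b_2)^2\ge\tfrac{25}9 .
\]
So $b_3\le16-\frac{25}9<14$, which is \eqref{eq:bk}.

By Lemma~\ref{lem:rec} and \eqref{eq:bk}, the ratio $w=m_k/(2^kk!)$ satisfies $w\le\sqrt{w/2}+\frac7{24}$. If $w>1$, division by $w$ would give $1<\frac1{\sqrt2}+\frac7{24}$. This is false, because $24^2<2\cdot17^2$.
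\end{proof}

\subsection{Proof of Theorem~\ref{thm:RLS}}

By left invariance and dilation, it is enough to work at the identity with $t=1$. The law of $S$ is invariant under rotations of $\R^2$. Proposition~\ref{prop:moments} therefore gives, for all $\xi\in\R^2$,
\[
\E e^{\langle\xi,S\rangle}=\sum_{k\ge0}\frac{|\xi|^{2k}m_k}{4^k(k!)^2}\le\sum_{k\ge0}\frac{|\xi|^{2k}}{2^kk!}=e^{|\xi|^2/2}.
\]
On $\HH^n$, formula \eqref{eq:score} holds with $\mu^{\otimes n}$ in place of $\mu$ and with $S$ replaced by a vector $\mathbf S\in\R^{2n}$ made of $n$ independent copies of $S$. This vector satisfies the same exponential bound. Let $f>0$ be bounded with $\E f=1$. The variational formula for entropy gives
\[
\langle\xi,\E[f\mathbf S]\rangle\le\E[f\log f]+\log\E e^{\langle\xi,\mathbf S\rangle}\le\E[f\log f]+\tfrac12|\xi|^2 .
\]
Choosing $\xi=\E[f\mathbf S]$, we obtain $|\nabla P_1^{\otimes n}f(0)|^2\le2\,\E[f\log f]$. This is \eqref{eq:RLS} with $C=2$.

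Conversely, suppose that \eqref{eq:RLS} holds with the constant $C$. Apply it to $f=1+\delta g$, where $g\in\Lipb(\HH)$ is a function of the first factor, and let $\delta\to0$. This gives $(\E[gS_1])^2\le\frac C2\operatorname{Var}_\mu(g)$. Let $g\to S_1$ in $L^2(\mu)$. Since $\E S_1=0$ and $\E S_1^2=m_1/2=1$, we get $C\ge2$. \qed

\subsection{Proof of Theorem~\ref{thm:GBH}}

For $f\in C_c^\infty(\HH)$ put
\[
\Lambda f=XP_1f(0)=\E[\hat Xf]=\E[fS_1].
\]
By left invariance, rotation invariance and the usual mollification and cutoff, for $p<\infty$ we have
\begin{equation}\label{eq:Cp}
C_p(\HH)=\sup_{f\in C_c^\infty(\HH)\setminus\{0\}}\frac{\Lambda f}{\|\nabla f\|_{L^p(\mu)}}.
\end{equation}
By cutoff, smooth functions which grow polynomially together with their horizontal gradient and $\hat X$-derivative may be used as test functions.

(i) Write $\cE(f,g)=\E\langle\nabla f,\nabla g\rangle$, and take $f=\frac32x+\frac12yz$ and $g=xz^2$. Then
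\[
\nabla f=\Big(\frac32-\frac{y^2}4,\ \frac z2+\frac{xy}4\Big),\qquad \nabla g=(z^2-xyz,\ x^2z),
\]
while $\hat Xf=\frac32+\frac{y^2}4$ and $\hat Xg=z^2+xyz$. Under $\mu$, the variables $x,y$ are independent centered Gaussians of variance $2$, and $z$ is conditionally symmetric. By \eqref{eq:Gaveau}, $\E e^{i\lambda z}=1/\cosh\lambda$, so $\E z^2=1$ and $\E z^4=5$. By \eqref{eq:cumulants},
\[
\E[x^2z^2]=\E[y^2z^2]=\tfrac{10}3,\qquad \E[x^2(x^2+y^2)z^2]=\tfrac{112}3 .
\]
Hence
\[
\Lambda f=2,\quad \Lambda g=1,\quad \cE(f,f)=2,\quad \cE(f,g)=\tfrac73,\quad \cE(g,g)=\tfrac{127}3 .
\]
The function $f$ alone gives the bound $C_2(\HH)^2\ge2$ of \cite{DM}. For $u=f-g/32$ we get $\Lambda u=\frac{63}{32}$ and $\cE(u,u)=\frac{1941}{1024}$. Thus $C_2(\HH)^2\ge\frac{3969}{1941}=\frac{1323}{647}$.

(ii) Let $\mathcal V$ be the closure of $\{\nabla f:f\in C_c^\infty(\HH)\}$ in $L^p(\mu;\R^2)$, and write $C_p=C_p(\HH)$. By \eqref{eq:Cp}, $\Lambda$ defines a linear functional of norm $C_p$ on $\mathcal V$. By reflexivity it attains its norm at some $F\in\mathcal V$ with $\|F\|_p=1$. Choose $f_j\in C_c^\infty(\HH)$ with $\nabla f_j\to F$. Testing \eqref{eq:GB} on $\HH\times\HH$ with $f_j(g)+f_j(g')$ and letting $j\to\infty$, we obtain
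\[
\sqrt2\,C_p\le C_p(\HH\times\HH)\,\big\|\,|F(g)|^2+|F(g')|^2\big\|_{L^{p/2}(\mu\otimes\mu)}^{1/2}.
\]
Since $p/2>1$, Minkowski's inequality shows that the last factor is strictly less than $\sqrt2$, unless $|F|=1$ almost everywhere. It remains to exclude this case.

Suppose that $|F|=1$ almost everywhere. The first variation at $F$ gives
\begin{equation}\label{eq:EL}
\Lambda f=C_p\,\E\langle F,\nabla f\rangle\qquad\text{for all }f\in C_c^\infty(\HH).
\end{equation}
By the Poincar\'e inequality on balls \cite{Jerison}, $F=\nabla u$ for some $u\in L^2_{\mathrm{loc}}$. Then \eqref{eq:EL} says that $C_p(\Delta u-\langle\nabla V,\nabla u\rangle)=-S_1$ in the sense of distributions. By H\"ormander's theorem \cite{Hormander}, $u$ is smooth. So $|\nabla u|=1$ everywhere, and $u$ is $1$-Lipschitz.

We claim that $Zu=0$. Put $(a,b,c)=(Xu,Yu,Zu)$, and let $\gamma$ be an integral curve of $aX+bY$. It is horizontal with unit speed, so it is defined for all times. Also $u(\gamma_t)-u(\gamma_0)=t$, whence $d(\gamma_0,\gamma_t)\ge t$. Differentiating $a^2+b^2=1$ and using $[X,Y]=Z$, we find that along $\gamma$
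\[
\dot a=-bc,\qquad \dot b=ac,\qquad \dot c=0 .
\]
If $c\ne0$, the projection of $\gamma$ to the $(x,y)$-plane is a circle, and $z(\gamma_t)=O(t)$. Then $d(\gamma_0,\gamma_t)=O(\sqrt t)$ as $t\to\infty$, a contradiction. This proves the claim.

Consequently $\hat Xu=Xu$. By cutoff we may take $f=u$ in \eqref{eq:EL}, which gives $C_p=\E[Xu]\le1$. But \eqref{eq:EL} also gives $\Lambda f\le C_p\|\nabla f\|_{L^2(\mu)}$, so $C_2(\HH)\le1$. This contradicts (i).

(iii) The limit is given by Theorem~\ref{thm:main}(iii). For $2<p<\infty$ the strict inequality follows from (ii), since $C_p(\HH\times\HH)\le C_2(\HH)$. For $p=\infty$ use $C_\infty(\HH)\le C_3(\HH)$. \qed

\section{Examples}\label{sec:ex}

\subsection{Step $2$ Carnot groups with commuting structure matrices}

Let $A_1,\dots,A_m$ be commuting, linearly independent, skew-symmetric $2n\times2n$ matrices. Let $\GG$ be the step $2$ Carnot group with orthonormal horizontal basis $X_1,\dots,X_{2n}$, central elements $Z_1,\dots,Z_m$ and brackets $[X_i,X_j]=\sum_l(A_l)_{ij}Z_l$. Write $P_t^{\GG}=\exp(t\sum_iX_i^2)$ for its heat semigroup. We denote by $\mathcal G$ the class of all such groups, for all $n$ and $m$. It contains the isotropic and non-isotropic Heisenberg groups and the products $\HH^n$. For this class, \eqref{eq:RLS} was obtained in \cite[Section~4.3]{BGS} with the constant $5/t$.

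\begin{corollary}\label{cor:G}
Let $\GG\in\mathcal G$ and $t>0$. For all positive $f\in\Lipb(\GG)$, all $g,g'\in\GG$ and all $\alpha>1$,
\begin{gather*}
P_t^{\GG}f\,|\nabla\log P_t^{\GG}f|^2\le\frac2t\big(P_t^{\GG}(f\log f)-P_t^{\GG}f\log P_t^{\GG}f\big),\\
\big(P_t^{\GG}f(g)\big)^\alpha\le P_t^{\GG}(f^\alpha)(g')\,\exp\Big(\frac{\alpha}{\alpha-1}\,\frac{d(g,g')^2}{2t}\Big).
\end{gather*}
These are the best constants valid on all of $\mathcal G$, the second one being required for all $\alpha>1$. Moreover, for every $1\le p\le\infty$,
\[
\sup_{\GG\in\mathcal G}C_p(P_t^{\GG})=C_{\min(p,2)}(\HH)>\sqrt2 .
\]
\end{corollary}

\begin{proof}
We use the projection argument of \cite{BGS}. After an orthogonal change of the horizontal basis, all the $A_l$ are block diagonal with $2\times2$ blocks. The pairs $(X_{2i-1},X_{2i})$ then commute with each other. So there is a surjective homomorphism $\Phi:\HH^n\to\GG$ which sends the fields $X,Y$ of the $i$-th factor to $X_{2i-1},X_{2i}$. It is $1$-Lipschitz, it satisfies $P_t^{\otimes n}(f\circ\Phi)=(P_t^{\GG}f)\circ\Phi$, and $|\nabla(u\circ\Phi)|=|\nabla u|\circ\Phi$ for smooth $u$. Hence \eqref{eq:RLS} and \eqref{eq:GB} pass from $\HH^n$ to $\GG$ with the same constants.

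Since $\HH^n\in\mathcal G$, the first inequality and its optimality follow from Theorem~\ref{thm:RLS}. The last statement follows from Theorems~\ref{thm:main} and~\ref{thm:GBH}. Finally, by \cite[Theorem~5.15]{BE}, \eqref{eq:RLS} with the constant $C$ is equivalent to the validity, for all $\alpha>1$, of the Harnack inequality with the factor $\exp\big(\frac{\alpha}{\alpha-1}\frac{Cd^2}4\big)$.
\end{proof}

\begin{remark}
On an individual group of $\mathcal G$ the best constant may be smaller than $2/t$. For the isotropic Heisenberg group of dimension $2n+1$, the reverse Poincar\'e constant $\frac{n+1}{2nt}$ of \cite[Remark~3.3]{BBBC} suggests the value $\frac{n+1}{nt}$ in \eqref{eq:RLS}. We have proved this only for $n=1$.
\end{remark}

\subsection{Heisenberg nil-manifolds and the Grushin plane}

The quotient map from $\HH$ onto a nil-manifold $\Gamma\backslash\HH$ intertwines the heat semigroups and the horizontal gradients. The same is true of the map $(x,y,z)\mapsto(x,z+\frac12xy)$ onto the Grushin plane, which sends $X$ and $Y$ to $\partial_x$ and $x\partial_y$; see \cite[Section~4]{BGS}. The proof of Corollary~\ref{cor:G} therefore gives the following.

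\begin{corollary}
The reverse logarithmic Sobolev inequality and the Harnack inequality of Corollary~\ref{cor:G} hold, with the same constants, on every finite product of Heisenberg nil-manifolds and Grushin planes.
\end{corollary}

\end{document}
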